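\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Random pointwise ergodic theorems in $L^1$ with independent weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_1,Z_2,\dots$ be independent copies of a real random variable $Z$ with $\E|Z|\log\log(e^e+|Z|)<\infty$.
We show that almost every realization makes the averages
\[
\frac1N\sum_{n=1}^N Z_nT^nf
\]
converge almost everywhere for all integrable functions $f$ on all measure-preserving systems.
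No larger Orlicz class has this property, but a first moment suffices when $t\,\PP(|Z|>t)$ is eventually decreasing.
For symmetric $Z$, the moment condition above is necessary and sufficient for the series $\sum_n Z_nT^nf/n$ to converge in the same universal sense.
\end{abstract}

\maketitle

\section{Introduction}
Call a sequence of numbers $\{w_n\}$ a \emph{universally $L^r$-good weight} if the averages
\[
\frac1N\sum_{n=1}^N w_nT^nf
\]
converge almost everywhere whenever $(X,\mu,T)$ is a probability-preserving system and $f\in L^r(X)$.
Here $Tf=f\circ T$.
Birkhoff's theorem covers the constant weight for $r=1$, and we write $\bar f$ for the limit in that case.
For unbounded weights the exponent $r=1$ is much harder than the others, even when the weight is chosen at random.
Two random models have been studied extensively.

The first uses independent selectors $X_n\in\{0,1\}$ with $\E X_n=n^{-a}$, $0<a<1$.
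The weight $n^aX_n$ corresponds to averaging along a sparse random set.
Bourgain \cite{Bou88} proved almost sure universal convergence for $r>1$.
At the endpoint, the following is due to LaVictoire for $a<1/2$, and to Burstein, Catani and Krause for $a=1/2$.

\begin{theorem}[\cite{LaV09,BCK26}]\label{thm:lav}
If $0<a\le 1/2$, then almost surely the ergodic averages along $\{n:X_n=1\}$ converge almost everywhere for all systems and all $f\in L^1$.
\end{theorem}

Krause and Zorin-Kranich \cite{KZ15} showed that for $a<1/2$ these averages may also be modulated by Hardy field phases such as $e^{2\pi i n^{3/2}}$.
Their paper is the starting point of this one.

The second model is stationary.
From now on $Z_1,Z_2,\dots$ are independent copies of a real random variable $Z$.
Bourgain's return times theorem \cite{Bou89} applies to any stationary weight, but through H\"older's inequality it reaches $f\in L^1$ only for bounded weights.
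Demeter, Lacey, Tao and Thiele \cite{DLTT08} went beyond H\"older duality for $r\ge2$.
Assani, Buczolich and Mauldin \cite{ABM05} showed that the return times theorem is false when the weight and the function are both merely integrable.
With independence, duality can be dropped away from the endpoints.

\begin{theorem}[\cite{Ass98}]
If $Z$ is symmetric and $\E|Z|^p<\infty$ for some $p>1$, then almost surely $\{Z_n\}$ is a universally $L^r$-good weight for every $r>1$.
\end{theorem}

A parallel literature concerns the one-sided ergodic Hilbert transform $\sum_n Z_nT^nf/n$.
See \cite{Ros88,Cun05,CC06} for functions in spaces smaller than $L^1$, and Krause, Lacey and Wierdl \cite{KLW19} for bounded weights.
For eigenfunctions the exact condition was found by Talagrand.

\begin{theorem}[\cite{Tal95}]\label{thm:tal}
Let $Z$ be symmetric and integrable.
The series $\sum_n Z_ne^{2\pi in\theta}/n$ almost surely converges uniformly in $\theta$ if and only if
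\begin{equation}\label{eq:llog}
\E|Z|\log\log(e^e+|Z|)<\infty .
\end{equation}
\end{theorem}

We know of no earlier result of this kind for unbounded $Z$ and arbitrary $f\in L^1$.
The two models meet at this point.
The times at which $|Z_n|$ has a given dyadic size form a random set.
A heavy-tailed weight is therefore a superposition of selectors with all exponents $0<a<1$, including those that Theorem~\ref{thm:lav} does not cover.

We prove sharp $L^1$ theorems for both the averages and the series.
Let $\ell(z)$ be the least integer $i\ge0$ with $|z|\le2^i$, and put
\[
p_i=\PP(\ell(Z)=i),\qquad m_i=2^ip_i .
\]
Thus $Z$ is integrable exactly when $\sum_im_i<\infty$.
Our hypothesis for the averages is that
\begin{equation}\label{eq:hyp}
\sum_{i\ge0}m_i\log\Big(2+\frac{m_i}{b_i}\Big)<\infty
\quad\text{for some non-increasing summable sequence }b_i>0 .
\end{equation}

\begin{theorem}\label{thm:avg}
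Assume \eqref{eq:hyp}.
For almost every realization $\omega$ there is a constant $C_\omega$ such that, for all systems $(X,\mu,T)$, all $f\in L^1(X)$ and all $\lambda>0$,
\[
\mu\Big\{\sup_N\frac1N\sum_{n=1}^N|Z_n|\,T^n|f|>\lambda\Big\}\le\frac{C_\omega}{\lambda}\|f\|_1,
\]
and
\[
\frac1N\sum_{n=1}^NZ_nT^nf\to(\E Z)\,\bar f\quad\mu\text{-a.e.}
\]
In particular:
\begin{enumerate}
\item[(a)] if \eqref{eq:llog} holds, then $\{Z_n\}$ is almost surely a universally $L^1$-good weight;
\item[(b)] if $t\,\PP(|Z|>t)$ is non-increasing for large $t$, then $\{Z_n\}$ is almost surely a universally $L^1$-good weight if and only if $\E|Z|<\infty$.
\end{enumerate}
\end{theorem}

For (a), take $b_i=(i+1)^{-2}$.
For (b), take $b_i=2^{-i}+\sup_{k\ge i}2^k\,\PP(|Z|>2^{k-1})$.
Integrability is necessary because otherwise $Z_n/n$ does not tend to $0$.
Without regularity of the tail, the condition in (a) cannot be weakened.

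\begin{theorem}\label{thm:sharp}
Let $\Phi:[0,\infty)\to[0,\infty)$ satisfy $\Phi(t)=o(t\log\log t)$ as $t\to\infty$.
There is an integrable $Z\ge0$ with $\E\Phi(Z)<\infty$ such that, almost surely, $\{Z_n\}$ is not a universally $L^1$-good weight.
\end{theorem}

For the series we obtain a complete answer: Talagrand's condition for eigenfunctions already suffices for all integrable functions.

\begin{theorem}\label{thm:series}
For symmetric $Z$ the following are equivalent.
\begin{enumerate}
\item[(i)] The moment condition \eqref{eq:llog} holds.
\item[(ii)] Almost surely, $\sum_nZ_nT^nf/n$ converges almost everywhere for all systems and all $f\in L^1$.
\item[(iii)] Almost surely, $\sum_nZ_ne^{2\pi in\theta}/n$ converges for every $\theta$.
\end{enumerate}
Under these conditions the maximal partial sum operator is almost surely of weak type $(1,1)$.
\end{theorem}

Suppose that $Z$ is symmetric and $\PP(|Z|>t)=1/(t\log t\,(\log\log t)^2)$ for large $t$.
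Then the averages converge for all integrable functions, while the series diverges for some circle rotation.
So Theorem~\ref{thm:avg} does not follow from Theorem~\ref{thm:series} by Kronecker's lemma.

The proof of Theorem~\ref{thm:avg} gives slightly more: for each fixed bounded sequence $\{w_n\}$, almost surely
\begin{equation}\label{eq:mod}
\frac1N\sum_{n=1}^N(Z_n-\E Z)\,w_nT^nf\to0\quad\text{a.e., for all systems and all }f\in L^1 .
\end{equation}
Together with the Wiener--Wintner theorem of Eisner and Krause \cite{EK16}, this is the counterpart of \cite{KZ15} for independent identically distributed weights.

Two questions are left open.
We do not extend Theorem~\ref{thm:lav} to $a>1/2$.
Our treatment of very sparse levels uses that each of them carries only a small share of the total weight, which is false for a single family of selectors.
We also do not know a necessary and sufficient condition for the averages when the tail of $Z$ is irregular.

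In \S\ref{sec:prelim} we reduce Theorems~\ref{thm:avg} and~\ref{thm:series} to Propositions~\ref{prop:key} and~\ref{prop:trunc}.
These are proved in \S\ref{sec:key} and \S\ref{sec:trunc}.
The example for Theorem~\ref{thm:sharp} is built in \S\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and tools}
We write $e(t)=e^{2\pi it}$ and $I_j=[2^j,2^{j+1})\cap\Z$ for $j\ge0$.
For functions on $\Z$, with $k$ finitely supported, put
\[
k\star g(x)=\sum_nk(n)g(x+n),\qquad \widehat k(\theta)=\sum_nk(n)e(n\theta).
\]
Then $\|k\star g\|_2\le\|\widehat k\|_\infty\|g\|_2$.
The centered Hardy--Littlewood maximal operator on $\Z$ is denoted by $M$.

The relation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the distribution of $Z$ and on the fixed sequences $b_i$ and $u_i$.
In $A\lesssim_\omega B$ the constant may also depend on the realization, and it is almost surely finite.
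Constants never depend on $f$ or on the indices being summed.

Let $\epsilon_n$ be independent random signs, independent of $\{Z_n\}$.
We use the symmetrization inequality
\[
\E\Big\|\sum_n(V_n-\E V_n)\Big\|^2\le4\,\E\Big\|\sum_n\epsilon_nV_n\Big\|^2
\]
for independent random vectors in a normed space, together with three standard estimates.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(a)] Let $\mathcal C$ be a finite family of vectors $c\in\mathbb C^L$ with $\|c\|_2\le\sigma$. Then
\[
\E\max_{c\in\mathcal C}\sup_\theta\Big|\sum_{n\le L}\epsilon_nc_ne(n\theta)\Big|^2\lesssim\sigma^2\log(2L|\mathcal C|).
\]
\item[(b)] Let $\eta_n,\eta'_n$ be centered functions of $Z_n$ bounded by $1$. If $t\ne0$ and $\Lambda,\Lambda+t$ are finite subsets of $\N$, then
\[
\PP\Big(\Big|\sum_{n\in\Lambda}\eta_n\eta'_{n+t}\Big|>\lambda\Big)\le4\exp\Big(-\frac{\lambda^2}{8|\Lambda|}\Big).
\]
\item[(c)] If $K$ is binomial with mean $\kappa$, then $\E\big[K^4\one_{K>2\kappa}\big]\lesssim\min(\kappa,1)$.
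\end{enumerate}
The constants in (a) and (c) are absolute.
\end{lemma}

\begin{proof}
Part (a) is the Salem--Zygmund argument.
Bernstein's inequality for trigonometric polynomials restricts $\theta$ to $O(L)$ points, and Hoeffding's inequality applies at each of them.

For (b), split $\Lambda$ according to the parity of $\lfloor n/|t|\rfloor$.
In each half the summands are independent and centered, so Hoeffding's inequality applies.

For (c), we have $\E K^4\le15\kappa$ if $\kappa\le1$.
If $\kappa\ge1$, use Cauchy--Schwarz with $\E K^8\lesssim\kappa^8$ and $\PP(K>2\kappa)\le e^{-\kappa/3}$.
\end{proof}

\subsection{Strategy}
Calder\'on's transference principle \cite{Cal68} lets us prove maximal inequalities for the shift on $\Z$.
By homogeneity, an operator $\mathcal M$ of the kind considered here is of weak type $(1,1)$ once
\[
|\{\mathcal Mf>C_\omega\}|\le C_\omega\|f\|_1
\]
for all finitely supported $f\ge0$.
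Fix such an $f$, and assume that $Z$ is integrable.

We sort the weights and the values of $f$ by size.
For integers $j\ge0$, $s\le j$ and $v$, let
\[
A_{j,s}=\{n\in I_j:\ell(Z_n)=j-s\},\qquad K_{j,s}=|A_{j,s}|,\qquad f_v=f\,\one_{\ell(f)=v}.
\]
Then $K_{j,s}$ is binomial with mean $2^sm_{j-s}$, and $|Z_n|/n\le2^{-s}$ on $A_{j,s}$.
Also $f_v=0$ for $v<0$, and $\|f_v\|_2^2\le2^v\|f_v\|_1$.

Let $u_i\ge0$ be integers with $\sum_im_iu_i<\infty$, to be chosen later.
A triple $(j,s,v)$ with $v\ge0$ is \emph{large} if $s-v<u_{j-s}$.
The large triples make up
\[
\mathcal Lf=\sum_{(j,s,v)\text{ large}}2^{-s}\one_{A_{j,s}}\star f_v .
\]
The remaining values of $f$ are collected in
\[
g_{j,s}=\sum_{v\le s-u_{j-s}}f_v .
\]
This function vanishes for $s<0$, and $0\le g_{j,s}\le f\one_{f\le2^s}$.
Finally, we center the kernels by setting
\[
\nu_{j,s}=2^{-s}\big(\one_{A_{j,s}}-p_{j-s}\one_{I_j}\big).
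\]

Since $2^{-s}p_{j-s}=2^{-j}m_{j-s}$, the means contribute at most a constant times $Mf$.
Splitting $[1,N]$ into the blocks $I_j$ therefore gives
\begin{equation}\label{eq:split}
\sup_N\frac1N\sum_{n\le N}|Z_n|f(\cdot+n)\lesssim Mf+\mathcal Lf+\sup_j|G_j|+\sup_j|H_j|,
\end{equation}
where
\[
G_j=\sum_{4j/5\le s\le j}\nu_{j,s}\star g_{j,s},\qquad
H_j=\sum_{0\le s<4j/5}\nu_{j,s}\star g_{j,s}.
\]
The last three terms of \eqref{eq:split} are treated as follows.

The term $\mathcal Lf$ needs no cancellation.
Splitting by height into a support estimate, an $\ell^1$ estimate and an $\ell^2$ estimate is a known device; see \cite{STW04,Chr11}.

\begin{lemma}\label{lem:large}
Almost surely $\sum_jK_{j,s}\lesssim_\omega2^s$ for $s\ge0$, the sum $\sum_{s<u_{j-s}}2^{-s}K_{j,s}$ over $j$ and $s$ is finite, and $|\{\mathcal Lf>1\}|\lesssim_\omega\|f\|_1$.
\end{lemma}

The term $G_j$ involves only weights $|Z_n|\le n^{1/5}$.
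Here the $TT^*$ method that goes back to Fefferman \cite{Fef70} applies, as in \cite{UZ07,LaV09}.

\begin{lemma}\label{lem:dense}
Almost surely $\sum_j\|G_j\one_{Mf\le1}\|_2^2\lesssim_\omega\|f\|_1$.
\end{lemma}

The term $H_j$ contains the very sparse sets, for which that method fails.
Estimating each kernel by its Fourier transform loses a factor $j$ in the squared norm, because of the supremum over $\theta$.
The main new idea is to place $J$ scales and $J$ levels in a single random matrix.
The norm of such a matrix is typically $\sqrt J$ times the size of one entry, so the supremum over $2^{O(J)}$ frequencies then costs only a constant.

\begin{proposition}\label{prop:key}
Let $\beta_i>0$ be non-increasing and summable.
Let $P$ be a set of pairs $(j,s)$ with $0\le s<4j/5$ and $m_{j-s}\le\beta_{j-s}$.
Let $\Gamma(\theta)$ be the matrix whose $(j,s)$ entry is $2^{s/2}\widehat{\nu_{j,s}}(\theta)$ for $(j,s)\in P$, and $0$ otherwise.
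Then, with an absolute constant,
\[
\E\sup_\theta\|\Gamma(\theta)\|_{\ell^2\to\ell^2}^2\lesssim1+\sum_i\beta_i .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $u_i$ be the least integer $u\ge0$ with $m_i\le2^{u/2}b_i$.
By \eqref{eq:hyp} we have $\sum_im_iu_i<\infty$.
For $u\ge0$ let
\[
P_u=\{(j,s):0\le s<4j/5,\ u_{j-s}\le u\},
\]
and let $\Gamma_u=\sup_\theta\|\Gamma(\theta)\|$ for $P=P_u$.
Proposition~\ref{prop:key} with $\beta_i=2^{u/2}b_i$ gives $\E\Gamma_u^2\lesssim2^{u/2}$.
Hence $\sum_u2^{-u/2}\Gamma_u$ is almost surely finite.

Now
\[
H_j=\sum_{u\ge0}\ \sum_{s:(j,s)\in P_u}\nu_{j,s}\star f_{s-u}.
\]
By the triangle inequality in $u$ and Plancherel's theorem,
\[
\Big(\sum_j\|H_j\|_2^2\Big)^{1/2}
\le\sum_u\Gamma_u\Big(\sum_s2^{-s}\|f_{s-u}\|_2^2\Big)^{1/2}
\le\sum_u2^{-u/2}\Gamma_u\,\|f\|_1^{1/2}.
\]
Combining this with \eqref{eq:split}, Lemmas~\ref{lem:large} and~\ref{lem:dense}, and the weak type of $M$ proves the maximal inequality.

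By that inequality and Birkhoff's theorem, it remains to prove \eqref{eq:mod} for bounded $f$.
The strong law of large numbers, applied to $|Z_n|\one_{|Z_n|>L}$ for $L\in\N$, reduces this to bounded $Z$.
In that case symmetrization and Lemma~\ref{lem:tools}(a) give
\[
\E\sup_\theta\Big|\frac1N\sum_{n\le N}(Z_n-\E Z)w_ne(n\theta)\Big|^2=O\Big(\frac{\log 2N}{N}\Big).
\]
This is summable when $N$ runs through the squares.
So almost surely, on every system, the averages in \eqref{eq:mod} have summable squared $L^2$ norms along the squares, and they tend to $0$ a.e.\ along the squares.
As their summands are bounded, they tend to $0$ along all $N$.
\end{proof}

For the series, the contributions of different scales must be added, and the sum must be controlled at every truncation.
For integers $i,u\ge0$ put $\xi_n=Z_n\one_{\ell(Z_n)=i}$ and
\[
S_{i,u}f(x)=\sup_N\Big|\sum_{j\ge20i}\ \sum_{n\in I_j,\ n\le N}\frac{\xi_n}{n}\,f_{j-i-u}(x+n)\Big|.
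\]

\begin{proposition}\label{prop:trunc}
Let $Z$ be symmetric and integrable.
There is a constant $C$ such that almost surely, uniformly in $i$ and $u$,
\[
\big|\{Mf\le1,\ S_{i,u}f>C2^{-u/20}\}\big|\lesssim_\omega2^{-u/20}\|f\|_1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Circle rotations show that (ii) implies (iii).
Assume (iii).
Then $Z_n/n\to0$ almost surely, so $Z$ is integrable.
By Billard's theorem \cite[Chapter~5]{Kah85}, a trigonometric series with independent symmetric coefficients that almost surely converges everywhere almost surely converges uniformly.
Theorem~\ref{thm:tal} now gives (i).

Assume (i), and take $u_i=\lceil40\log_2(i+2)\rceil$, so that $\sum_im_iu_i<\infty$.
Let $k_{j,s}(n)=n^{-1}Z_n\one_{A_{j,s}}(n)$, and let $\Theta_{j,s}$ be the $\ell^2$ norm of the operator
\[
g\mapsto\sup_N\big|(k_{j,s}\one_{[1,N]})\star g\big|.
\]
An initial segment of $I_j$ is a disjoint union of dyadic intervals, at most one of each length.
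Hence, with $\Lambda$ ranging over dyadic subintervals of $I_j$,
\[
\Theta_{j,s}\le\sum_{l=0}^j\Big(\sum_{|\Lambda|=2^l}\big\|\widehat{k_{j,s}\one_\Lambda}\big\|_\infty^2\Big)^{1/2}.
\]
We have $\E\|k_{j,s}\|_2^2\le2^{-s}m_{j-s}\lesssim2^{-s}$.
Since $Z$ is symmetric, we may apply Lemma~\ref{lem:tools}(a) conditionally on $\{|Z_n|\}$, which yields
\begin{equation}\label{eq:theta}
\E\Theta_{j,s}\lesssim(j+1)^{3/2}2^{-s/2}.
\end{equation}

Sorting the triples, with $i=j-s$ and $u=s-v$, we obtain
\[
\sup_N\Big|\sum_{n\le N}\frac{Z_n}{n}f(\cdot+n)\Big|
\le\mathcal Lf+\sum_{j<20(j-s)}\sup_N\big|(k_{j,s}\one_{[1,N]})\star g_{j,s}\big|+\sum_{u\ge u_i}S_{i,u}f .
\]
The first term is handled by Lemma~\ref{lem:large}.

In the second term, $\|g_{j,s}\|_2^2\le2^{s-u_i}\|f\|_1$.
Its $\ell^2$ norm is therefore at most $\|f\|_1^{1/2}$ times the sum of $\Theta_{j,s}2^{(s-u_i)/2}$ over $0\le s\le j<20i$.
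By \eqref{eq:theta}, this sum has expectation $\lesssim\sum_i(i+2)^{5/2-20}<\infty$.

In the third term, each $u$ occurs with at most $2^{u/40}$ values of $i$.
So both the thresholds and the exceptional sets in Proposition~\ref{prop:trunc} can be summed.
This proves the weak type inequality.

It remains to prove convergence for bounded $f$ on an arbitrary system.
The terms with $s<u_{j-s}$ are absolutely summable by Lemma~\ref{lem:large}.
By \eqref{eq:theta}, the sum of $\Theta_{j,s}$ over $s\ge u_{j-s}$ is almost surely finite.
By transference,
\[
\sum_{s\ge u_{j-s}}\sup_N\Big|\sum_{n\le N}k_{j,s}(n)T^nf\Big|<\infty\quad\text{a.e.}
\]
Each $k_{j,s}$ has finite support, so the series converges a.e.
\end{proof}

We close this section with the proofs of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
For $v\ge0$ let
\[
R_v=\sum_{j,s:\ v\le s<v+u_{j-s}}2^{-s}K_{j,s}.
\]
This is a sum of independent random variables with values in $[0,2^{-v}]$, one for each $n$, and its mean is $\sum_im_iu_i$.
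Its variance is thus $O(2^{-v})$, so $\sup_vR_v<\infty$ almost surely.
The special case $u_i\equiv1$ is the bound for $\sum_jK_{j,s}$.

The expected number of $n$ that lie in some $A_{j,s}$ with $s<0$ is at most $\sum_im_i$.
So there are finitely many such $n$, and with $R_0<\infty$ this gives the second claim.

It follows that the large triples with $s<0$ or $s\ge v$ contribute to $\mathcal Lf$ a function of $\ell^1$ norm $\lesssim_\omega\|f\|_1$.
The others have $0\le s<v$.
For $v\ge1$ the support of $f_v$ has at most $2^{1-v}\|f_v\|_1$ points.
So these triples contribute a function whose support has size at most
\[
\sum_{v\ge1}2^{1-v}\|f_v\|_1\sum_{0\le s<v}\sum_jK_{j,s}\lesssim_\omega\|f\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let
\[
\Omega_j=\Big\{y:\sum_{|t|\le2^j}f(y+t)\le2^{j+3}\Big\}.
\]
If $Mf(x)\le1$, then $x+I_j\subset\Omega_j$.
We may therefore replace $g_{j,s}$ by $g_{j,s}\one_{\Omega_j}$ and estimate the full $\ell^2$ norm.
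After this replacement, with $s,s'$ running over $[4j/5,j]$,
\[
\|G_j\|_2^2=\sum_{s,s'}\sum_{|t|<2^j}\Big(\sum_n\nu_{j,s}(n)\nu_{j,s'}(n+t)\Big)\sum_yg_{j,s}(y)g_{j,s'}(y+t).
\]

For $t\ne0$, Lemma~\ref{lem:tools}(b) and the Borel--Cantelli lemma bound the bracket by
\[
C_\omega2^{-s-s'}\sqrt{(j+1)2^j}\le C_\omega\sqrt{j+1}\;2^{-11j/10}.
\]
By the definition of $\Omega_j$, these terms add up to $\lesssim_\omega(j+1)^{5/2}2^{-j/10}\|f\|_1$, which is summable in $j$.

The terms with $t=0$ equal
\[
\sum_{n\in I_j}\Big\|\sum_s\nu_{j,s}(n)g_{j,s}\Big\|_2^2
\lesssim\sum_{s\ge0}2^{-2s}K_{j,s}\|f\one_{f\le2^s}\|_2^2+2^{-j}\|f\one_{f\le2^j}\|_2^2 ,
\]
because each $n$ lies in only one set $A_{j,s}$.
By Lemma~\ref{lem:large}, the sum of this over $j$ is
\[
\lesssim_\omega\sum_{s\ge0}2^{-s}\|f\one_{f\le2^s}\|_2^2\le2\|f\|_1 .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}
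All constants in this section are absolute.
By monotone convergence we may assume that $P$ is finite.
For $j\ge1$ put $\gamma_j=\beta_{\lceil j/5\rceil}$, and let $\Sigma=\sum_{j\ge1}\gamma_j\le5\sum_i\beta_i$.
The sequence $\gamma_j$ is non-increasing, and
\begin{equation}\label{eq:mean}
\E K_{j,s}\le2^s\gamma_j\qquad\text{for }(j,s)\in P .
\end{equation}

The matrix $\Gamma$ is a sum of independent centered matrix-valued functions, one for each $n$.
By symmetrization we may replace it by the matrix with entries
\[
2^{-s/2}\sum_{n\in A_{j,s}}\epsilon_ne(n\theta),\qquad(j,s)\in P .
\]
Call $(j,s)\in P$ \emph{crowded} if $K_{j,s}>2^{s+1}\gamma_j$.
This depends only on $\{Z_n\}$.
Write the new matrix as $\Gamma'+\Gamma''$, where $\Gamma''$ keeps the crowded entries and $\Gamma'$ the others.

\begin{lemma}
$\E\sup_\theta\|\Gamma'(\theta)\|^2\lesssim\Sigma$.
\end{lemma}

\begin{proof}
Condition on $\{Z_n\}$.
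For $J$ a power of two, let $\Gamma'_J$ consist of the rows $J\le j<2J$.
It has at most $J$ nonzero rows and $2J$ nonzero columns, and its entries are trigonometric polynomials of degree less than $2^{2J}$.

For unit vectors $a$ and $c$,
\[
\langle\Gamma'_J(\theta)a,c\rangle=\sum_{j,s}\sum_{n\in A_{j,s}}\epsilon_n2^{-s/2}a_s\overline{c_j}\,e(n\theta),
\]
where $(j,s)$ runs over the uncrowded pairs in these rows.
The squared $\ell^2$ norm of the coefficients is
\[
\sum_{j,s}2^{-s}K_{j,s}|a_s|^2|c_j|^2\le2\gamma_J .
\]
Up to a factor $2$, the norm of $\Gamma'_J(\theta)$ is attained with $a$ and $c$ in fixed $1/4$-nets of the unit spheres.
These nets have $e^{O(J)}$ elements.
Lemma~\ref{lem:tools}(a) thus gives
\[
\E\sup_\theta\|\Gamma'_J(\theta)\|^2\lesssim J\gamma_J .
\]
Finally, $\|\Gamma'\|^2\le\sum_J\|\Gamma'_J\|^2$, and $\sum_JJ\gamma_J\le2\Sigma$ by monotonicity.
\end{proof}

For the crowded entries we discard the signs.
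We cannot split into blocks of rows this time, since doing so would lose a logarithm.

\begin{lemma}
$\E\sup_\theta\|\Gamma''(\theta)\|^2\lesssim1+\Sigma$.
\end{lemma}

\begin{proof}
Let $B_{j,s}=2^{-s/2}K_{j,s}$ if $(j,s)$ is crowded, and $B_{j,s}=0$ otherwise.
The matrix $B$ dominates $\Gamma''(\theta)$ entrywise.
Separating the diagonal of $B^{\mathsf T}B$ from the rest gives
\begin{equation}\label{eq:B}
\|\Gamma''(\theta)\|^2\le\|B^{\mathsf T}B\|\le\sup_sD_s+\sum_j\sum_{s\ne s'}B_{j,s}B_{j,s'},
\qquad D_s=\sum_jB_{j,s}^2 .
\end{equation}
By \eqref{eq:mean} and Lemma~\ref{lem:tools}(c),
\begin{equation}\label{eq:Bmom}
\E B_{j,s}^q\lesssim2^{-qs/2}\min(2^s\gamma_j,1)\qquad\text{for }q=1,2,4 .
\end{equation}

Different rows of $B$ are independent.
So \eqref{eq:Bmom} gives $\E D_s\lesssim\Sigma$ and $\operatorname{Var}D_s\lesssim2^{-s}\Sigma$.
Therefore
\[
\E\sup_sD_s\le\sup_s\E D_s+\Big(\sum_{s\ge0}\operatorname{Var}D_s\Big)^{1/2}\lesssim\Sigma+\Sigma^{1/2}.
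\]

Now let $s\ne s'$.
Given $K_{j,s}=k$, the variable $K_{j,s'}$ is binomial with $2^j-k$ trials and a success probability that does not depend on $k$.
It is thus stochastically decreasing in $k$.
Since $B_{j,s}$ is a non-decreasing function of $K_{j,s}$, Chebyshev's association inequality gives
\[
\E B_{j,s}B_{j,s'}\le\E B_{j,s}\,\E B_{j,s'} .
\]
By \eqref{eq:Bmom},
\[
\sum_s\E B_{j,s}\lesssim\sum_{s\ge0}\min\big(2^{s/2}\gamma_j,2^{-s/2}\big)\lesssim\gamma_j^{1/2}.
\]
So the last sum in \eqref{eq:B} has expectation $\lesssim\Sigma$.
\end{proof}

The two lemmas prove Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:avg}.

\section{Proof of Proposition~\ref{prop:trunc}}\label{sec:trunc}
We cut the sum into pieces that are almost orthogonal, and then group the pieces into a few classes of small mass.
Related ways of handling maximal truncations appear in \cite{CK01,KLW19}.

Along with $\xi_n$ we use $\xi'_n=|\xi_n|-\E|\xi_n|$.
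Both sequences are independent, centered and bounded by $2^i$.
The letter $\eta$ will stand for either of them.
For $t\ge1$ let $R_j(t)$ be the maximum of
\[
\Big|\sum_{n\in\Lambda}\eta_n\eta_{n+t}\Big|
\]
over all intervals $\Lambda\subset I_j$, all $i\le j/20$, and both choices of $\eta$.
Trivially $R_j(t)\le2^{11j/10}$.
Put
\[
E_j=\{t\ge1:R_j(t)>2^{3j/4}\}.
\]
This set is typically nonempty, because a long random sequence contains every short pattern, but it is very thin.

\begin{lemma}\label{lem:bad}
Almost surely $|E_j\cap[1,L]|\lesssim_\omega2^{-3j}L$ for all $j\ge0$ and $L\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tools}(b) and a union bound,
\[
\PP(t\in E_j)\lesssim(j+1)4^j\exp\big(-2^{3j/10}/8\big)\lesssim2^{-10j}.
\]
So with probability $1-O(2^{-9j})$, the set $E_j$ has no element $t\le2^{j+1}$.
For $t>2^{j+1}$, the indicators of the events $\{t\in E_j\}$ form a stationary sequence.
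By the maximal ergodic theorem, all their initial averages are at most $2^{-3j}$ with probability $1-O(2^{-7j})$.
Now apply the Borel--Cantelli lemma, and absorb the finitely many exceptional $j$ into the constant.
\end{proof}

Fix $i$ and $u$.
Let $F_j=f_{j-i-u}$ for $j\ge20i$, and $F_j=0$ otherwise.
These functions have disjoint supports and satisfy $F_j\le2^{j-i-u}$.
They vanish for $j<u$.

A \emph{tile} is a pair $(Q,y)$ such that $Q$ is a dyadic interval meeting $\{Mf\le1\}$, say of length $2^j$, and $y\in Q+I_j$ satisfies $F_j(y)\ne0$.
Each $y$ occurs in at most two tiles.
To a tile we attach the function
\[
\phi_{Q,y}(x)=\one_Q(x)\,\one_{I_j}(y-x)\,\frac{\eta_{y-x}}{y-x}\,F_j(y).
\]

\begin{lemma}\label{lem:gram}
For both choices of $\eta$, the sum of $|\langle\phi_{Q,y},\phi_{Q',y'}\rangle|$ over all pairs of tiles is $\lesssim_\omega2^{-u/4}\|f\|_1$.
\end{lemma}

\begin{proof}
By the strong law of large numbers for $|Z_n|$,
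\[
\sum_{n\in I_j}\eta_n^2\le2^i\sum_{n\in I_j}(|Z_n|+\E|Z|)\lesssim_\omega2^{i+j}.
\]
Hence $\|\phi_{Q,y}\|_2^2\lesssim_\omega2^{i-j}F_j(y)^2\le2^{-u}F_j(y)$, and the diagonal terms are acceptable.

Distinct tiles with $y=y'$ have disjoint intervals.
Consider then two tiles with $t=y-y'\ge1$ whose functions have overlapping supports, with $|Q|=2^j$ and $|Q'|=2^{j'}$.
Necessarily $j'\le j$ and $t<2^{j+1}$.
The inner product is $F_j(y)F_{j'}(y')$ times the sum of
\[
\frac{\eta_n\eta_{n+t}}{n(n+t)}
\]
over an interval of integers $n\in I_{j'}$ with $n+t\in I_j$.
Since $i\le j'/20$, partial summation bounds this sum by $2^{-j-j'}R_{j'}(t)$.

For fixed $(Q,y)$, the total over $(Q',y')$ is therefore
\[
\lesssim F_j(y)\sum_{u\le j'\le j}2^{-j-j'}\sum_{1\le t<2^{j+1}}F_{j'}(y-t)\Big(2^{3j'/4}+2^{11j'/10}\one_{E_{j'}}(t)\Big).
\]
Because $Q$ meets $\{Mf\le1\}$, we have $\sum_{1\le t<2^{j+1}}f(y-t)\lesssim2^j$.
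So the first part of the bracket contributes $\lesssim2^{-j'/4}$ for each $j'$.
For the second part we use $F_{j'}\le2^{j'}$ and Lemma~\ref{lem:bad}, and obtain $\lesssim_\omega2^{-j'}$.
Summing over $j'\ge u$ and then over $(Q,y)$ finishes the proof.
\end{proof}

Put $\delta=2^{-u/20}$.
Give the tile $(Q,y)$ the \emph{mass} $F_j(y)/|Q|$, which is at most $2^{-u}\le\delta$.
Let $\tau(Q,y)$ be the total mass of the tiles $(Q',y')$ such that either $Q'\supsetneq Q$, or $Q'=Q$ and $y'\ge y$.
The \emph{class} of the tile is $\lfloor\tau(Q,y)/\delta\rfloor$.

Let $U_c$ and $U'_c$ be the sums of $\phi_{Q,y}$ over the tiles of class $c$, for $\eta=\xi$ and $\eta=\xi'$ respectively.
Put
\[
U=\Big(\sum_c|U_c|^2+|U'_c|^2\Big)^{1/2},
\]
and let $\Psi(x)$ be the total mass of the tiles with $x\in Q$.
By Lemma~\ref{lem:gram} and the definition of mass,
\begin{equation}\label{eq:UPsi}
\|U\|_2^2\lesssim_\omega\delta^5\|f\|_1,\qquad\|\Psi\|_1\le2\|f\|_1 .
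\end{equation}

Now fix $x$ with $Mf(x)\le1$, $\Psi(x)\le\delta^{-1}$ and $U(x)\le\delta^2$.
Order the tiles with $x\in Q$ first by $|Q|$ and then by $y$.
In this order $\tau$ is the tail sum of the masses.
So the classes are intervals in this order, each has mass at most $2\delta$, and at most $2\delta^{-2}$ of them occur.

The tiles with $y-x\in I_j$ correspond to the terms of the sum defining $S_{i,u}f(x)$, and they appear in the order of increasing $n=y-x$.
The functions of the other tiles vanish at $x$.
Every partial sum therefore consists of some complete classes and a part of one further class $c$.

By Cauchy--Schwarz, the complete classes contribute at most $\sqrt2\,\delta^{-1}U(x)$.
For the incomplete class we take absolute values and write $|\xi_n|=\xi'_n+\E|\xi_n|$.
It then contributes at most $|U'_c(x)|+2\delta\,\E|Z|$.
Altogether $S_{i,u}f(x)\le C\delta$.

By \eqref{eq:UPsi}, the set where $\Psi>\delta^{-1}$ or $U>\delta^2$ has size $\lesssim_\omega\delta\|f\|_1$.
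This proves Proposition~\ref{prop:trunc}, and with it Theorem~\ref{thm:series}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
When a level of $Z$ first appears, it produces so few points that a rotation can place them at will.
This idea underlies the sweeping out results for sparse sequences in \cite{JLW99}.

For a rapidly increasing sequence of integers $i_k$, put
\[
h_k=2^{i_k},\qquad S_k=\lfloor\tfrac14\log_2i_k\rfloor,\qquad q_k=\frac{4^k}{S_kh_k}.
\]
Since $S_k$ is comparable to $\log\log h_k$, we can arrange that $S_k\ge8^k$ and $q_k\Phi(h_k)\le2^{-k}$ for all $k\ge1$.
Let $Z=h_k$ with probability $q_k$, and $Z=0$ otherwise.
Then $\E Z\le1$ and $\E\Phi(Z)<\infty$.

Fix a large $k$ and drop it from the notation.
Let
\[
L=\lceil1/q\rceil\ge h,\qquad D=4^{S+1}\le4\sqrt i,\qquad R=DS^2,
\]
and let $A=\{n\le4^SL:Z_n=h\}$.
For $S<r\le2S$ let $A_r=A\cap(2^{r-1}L,2^rL]$.
We claim that the following hold outside an event whose probability is summable in $k$:
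\begin{enumerate}
\item $|A|\le D$, and $|A_r|\ge2^{r-2}Lq$ for $S<r\le2S$;
\item there is no nontrivial relation $\sum_{n\in A}c_nn=0$ with integers $|c_n|\le R$.
\end{enumerate}
The first follows from Chernoff's inequality.
For the second, condition on $|A|\le D$ and on the value of $|A|$, and list $A$ in random order.
A given nonzero coefficient vector yields a relation with probability at most $1/(4^SL-D)\le2^{-i}$.
There are at most $(2R+1)^D\le2^{i/2}$ such vectors.
By the Borel--Cantelli lemma, almost surely (1) and (2) hold for all large $k$.

Put $\varphi_n=r/S$ for $n\in A_r$, and $\varphi_n=0$ for the other $n\in A$.
Let $\mathcal F(x)=\sum_{|c|<R}(1-|c|/R)e(cx)\ge0$ be the Fej\'er kernel.
By (2), the product $\Pi(\theta)=\prod_{n\in A}\mathcal F(n\theta-\varphi_n)$ is a probability density on $\T$, and
\[
\int_\T\Pi(\theta)\sum_{n\in A}\big(1-\cos2\pi(n\theta-\varphi_n)\big)\,d\theta=\frac{|A|}{R}\le\frac1{S^2}.
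\]
Write $\|x\|$ for the distance to the nearest integer, so that $1-\cos2\pi x\ge8\|x\|^2$.
Then there is a $\theta$ with $\|n\theta-\varphi_n\|\le1/S$ for all $n\in A$.

Given any $x\in\T$, choose $r\in(S,2S]$ with $\|x+r/S\|\le1/S$.
Then $\|x+n\theta\|\le2/S$ for all $n\in A_r$.
For $N=2^rL$, property (1) gives
\begin{equation}\label{eq:lower}
\frac1N\sum_{n\le N}Z_n\one_{\|x+n\theta\|\le2/S}\ge\frac{hq}{4}=\frac{4^{k-1}}{S}.
\end{equation}

Restore the index $k$, and set $\theta_k=0$ for the finitely many exceptional $k$.
Let $T$ be the rotation of $\T^{\N}$ by $(\theta_k)_k$, and let
\[
f(x)=\sum_{k\ge1}2^{-k}S_k\one_{\|x_k\|\le2/S_k}.
\]
Then $\|f\|_1\le4$.
By \eqref{eq:lower}, $\sup_N\frac1N\sum_{n\le N}Z_nT^nf\ge2^{k-2}$ at every point, for all large $k$.
The averages are therefore unbounded almost everywhere, which proves Theorem~\ref{thm:sharp}.

\end{document}
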